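# Periodic solution for strongly nonlinear oscillators by an amplitude-frequency relationship with optimal location points

Claude

*Autonomous unpublished manuscript*

**Abstract.** He's amplitude-frequency relationship samples a nonlinear oscillator at a location point that must be fitted to each problem, and it has no error bound. We replace it by a weighted mean over $N$ universal location points. For every odd force with nonnegative Taylor coefficients and every amplitude, the relative error of the period is $O(\sqrt N e^{-\pi\sqrt N})$, with explicit constants. A companion formula gives the periodic solution with error $\exp(-\frac\pi2\sqrt{3N}+O(\log N))$. Both exponents are best possible: no rule using as many values of the potential and its derivatives improves them, even if it is nonlinear and adaptive. With twice as many points, the same rates hold for a wider class that includes singular and softening forces.

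## 1 Introduction

The frequency of a nonlinear oscillator depends on its amplitude, and the dependence can seldom be written in closed form. Applications therefore rely on approximate formulas, and it matters how far these can be trusted when the force or the amplitude changes.

Many techniques are available, including harmonic balance with Newton's method [5], dual variational bounds [6], variational perturbation theory [7] and optimized series for the period integral [8]. Some converge geometrically for a fixed polynomial force. The simplest formulas use only a few samples. He [2] proposed $\omega^2=f'(u_i)$, or an average of such values, and Rapedius [3] used $\omega^2=f(u)/u$ at $u=\sqrt3A/2$. González-Gaxiola [1] applied He's formula to four oscillators, with a different location point for each, and the largest tabulated errors were $0.25\%$, $1.3\%$, $0.14\%$ and $5.3\%$. The choice of location points is still studied case by case [4].

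In this paper we determine, up to a power of $N$, the best accuracy that $N$ samples can guarantee for all odd polynomial forces with nonnegative coefficients. We do this for both the frequency and the periodic solution, and we give formulas that attain it. To our knowledge neither rate was known.

The closest mathematical work concerns the Hardy spaces $H^p$. With $1/p+1/p'=1$, the optimal $n$-point quadrature error on $(-1,1)$ is $e^{-\pi\sqrt{n/p'}}$ up to powers of $n$ [9, 10]. Our integrand is even and lies in $H^p$ for all $p<2$, so that theory suggests our exponent for the frequency. Its lower bounds do not apply here, because polynomial forces produce only a thin nonlinear subset of $H^p$. For indefinite integrals, the formula of Jang and Haber [11] has main error factor $e^{-\pi\sqrt{N/p'}}$ with $2N$ nodes. This would give at most the exponent $\pi\sqrt{N/2}$ for the solution, whereas we obtain $\pi\sqrt{3N/4}$.

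We borrow several known ideas: conformal maps and contour integrals for trapezoidal sums [13], tapered clustering of nodes [12], Gaussian damping of an interpolation kernel [14], and lower bounds from Blaschke products [9, 15]. Section 2 contains the formulas and their proofs, and Section 3 applies them to the four oscillators of [1] and to a fifth example.

## 2 The optimal amplitude-frequency relationship

### 2.1 Formulas and results

Consider
$$u''+f(u)=0,\qquad u(0)=A,\quad u'(0)=0,$$
where $f$ is odd, and continuous and positive on $(0,A]$. Let $V'=f$ and put
$$B(s)=\frac{2\,(V(A)-V(As))}{A^2},\qquad h=B^{-1/2},\qquad \tau(s)=\int_s^1h(\sigma)\,d\sigma .$$
Conservation of energy gives $u(\tau(s))=As$. The period is $T=4\tau(0)$ and the frequency is $\omega=2\pi/T$. If $f$ is singular at $0$, the motion is continued by symmetry.

We use two classes of forces.

* **Class P.** $f(u)=\sum_{k\ge1}a_ku^{2k-1}$ with all $a_k\ge0$, and the series converges at $A$.
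* **Class R.** $V$ is holomorphic in the half-disc $\{|u|<A,\ \operatorname{Re}u>0\}$ and satisfies $\operatorname{Re}V(u)\le V(|u|)$ there.

Class R contains P and is closed under positive linear combinations. It also contains $u^p$ for every real $p\ge-1$ (extended as an odd function), $u/\sqrt{1+u^2}$ and $\tanh u$.

For $a\ge0$ define
$$\ell_a(v)=\frac2{\pi^2}\log\Big(1+\frac{\cosh a}{\cosh v}\Big),\qquad\text{so that}\qquad \int_0^\infty\ell_a\,dv=\frac14+\frac{a^2}{\pi^2}.$$
The integral follows by differentiating in $a$, using $\int_0^\infty(\cosh v+\cosh a)^{-1}dv=a/\sinh a$ and its vanishing at $a=i\pi/2$. We use two densities, each of mass $N$ on $(0,\infty)$:
$$\rho=\ell_\lambda,\qquad \lambda=\pi\sqrt{N-\tfrac14}\qquad\text{(for the frequency)},\tag{1}$$
$$\rho=\ell_L+3\ell_{L/3},\qquad L=\tfrac\pi2\sqrt{3(N-1)}\qquad\text{(for the solution)}.\tag{2}$$
Put $\psi(v)=\int_0^v\rho$ and define $v_j$ by
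$$\psi(v_j)=j-\tfrac12,\qquad 1-N\le j\le N .$$
These numbers depend on neither $f$ nor $A$. The location points are $u_j=As(v_j)$, with $s$ as in Table 1.

| Class | $s(v)$ | Indices $J$ | Values of $V$ used |
|---|---|---|---|
| P | $\tanh v,\quad v\ge0$ | $1\le j\le N$ | $N+1$ |
| R | $\exp(-\operatorname{arsinh}e^{-2v}),\quad v\in\mathbb R$ | $1-N\le j\le N$ | $2N+1$ |

*Table 1. Choice of the location points. The count includes $V(A)$.*

Let $F(v)=h(s(v))s'(v)$, which for class P extends to an even function. With the density (1), the amplitude-frequency relationship is
$$\frac1{\omega_N}=\frac2\pi\sum_{j\in J}\frac{F(v_j)}{\rho(v_j)} .\tag{3}$$
For class P this is a weighted harmonic mean of local frequencies:
$$\frac1{\omega_N}=\sum_{j=1}^N\frac{\pi\operatorname{sech}v_j}{\log(1+\cosh\lambda\,\operatorname{sech}v_j)}\cdot\frac1{\omega_j},\qquad \omega_j^2=\frac{2\,(V(A)-V(u_j))}{A^2-u_j^2}.\tag{4}$$

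Throughout, $c$ and $C$ are positive absolute constants whose values may change from line to line.

**Theorem 1.** *For every amplitude and every $N\ge1$,*
$$\Big|\frac{\omega}{\omega_N}-1\Big|\le\frac{4\lambda+6}{\cosh\lambda}\quad\text{in class P},\qquad \Big|\frac{\omega}{\omega_N}-1\Big|\le CNe^{-\pi\sqrt N}\quad\text{in class R}.$$

For the periodic solution take the density (2). Put $S=\cos\pi\psi$ and $G(v)=e^{-v^2}/v$, and define
$$F_N(v)=S(v)\sum_{j=1-N}^{N}\frac{F(v_j)}{S'(v_j)}\,G(v-v_j),\qquad t_N(v)=\int_v^\infty F_N .\tag{5}$$
The approximate solution is the curve $(t,u)=(t_N(v),As(v))$.

To read the curve as a function, let $t_*$ be the limit of $t_N(v)$ as $s(v)\to0$, and put $u_{app}(0)=A$. For $0<t<t_*$ choose any $v$ with $t_N(v)=t$ and put $u_{app}(t)=As(v)$. For the remaining $t>0$ put $u_{app}(t)=0$. A quarter period determines the whole motion by symmetry.

**Theorem 2.** *In both classes, for every amplitude and every $N\ge2$,*
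$$\sup_{0\le t\le T/4}|u_{app}(t)-u(t)|\le CA\,N^{C}e^{-\frac\pi2\sqrt{3N}} .$$

To state optimality, normalize $V(0)=0$. An *$n$-sample rule* is a deterministic procedure that asks for $n$ numbers $V^{(m)}(x)$ with $0\le x\le A$, and then returns an approximation. Each question may depend on the earlier answers. A derivative at a point may be requested once the lower-order values at that point have been requested. The output may be any function of the answers.

Let $E_n$ be the infimum, over all such rules, of the worst relative error in $T$ among the polynomials of class P. Define $E_n^*$ in the same way for the error $A^{-1}\sup_{[0,T/4]}|u_{app}-u|$. By scaling, neither depends on $A$.

**Theorem 3.** *As $n\to\infty$,*
$$\log E_n=-\pi\sqrt n+O(\log n),\qquad \log E_n^*=-\frac\pi2\sqrt{3n}+O(\log n).$$

### 2.2 Two lemmas

Write $\rho=\sum_i\ell_{\lambda_i}$, with one or four terms and with $\lambda_1$ the largest parameter. Put
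$$\kappa_i(v)=\frac{\cosh\lambda_i}{\cosh v},\qquad \kappa=\sum_i\kappa_i,\qquad q=e^{2\pi i\psi}.$$
The functions $\psi$ and $q$ are holomorphic for $|\operatorname{Im}v|<\pi/2$.

**Lemma 1.** *Let $q$ be evaluated at $v+iy$, with $v$ real.*

(a) *If $0\le y\le\pi/4$, then $|q|\le\prod_i(1+\kappa_i/\sqrt2)^{-4y/\pi}$.*

(b) *If $\pi/8\le y\le\pi/4$, then $|1+q|\ge c$. If $y=\pi/4$, then $|q/(1+q)|\le\min(2\sqrt2,\sqrt2/\kappa)$.*

(c) *If $\lambda_1\ge4$ and $\frac\pi4(1-2/\lambda_1)\le y\le\frac\pi4$, then $|q|\le C\exp\big(-\sum_i(\lambda_i-|v|)_+\big)$.*

(d) *Let $0<d\le\pi/4$. Let $\Phi$ be holomorphic and exponentially decaying on $|\operatorname{Im}\zeta|\le d$, and real on $\mathbb R$. Then*
$$\int_{\mathbb R}\Phi-\sum_{j=1-N}^N\frac{\Phi(v_j)}{\rho(v_j)}=2\operatorname{Re}\int_{\operatorname{Im}\zeta=d}\Phi\,\frac{q}{1+q}\,d\zeta .$$

*Proof.* For $|y|\le\pi/4$ we have
$$\frac{\cosh v}{\sqrt2}\le|\cosh(v+iy)|\le\cosh v,\qquad|\arg\cosh(v+iy)|\le\frac\pi4 .$$
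Hence $\operatorname{Re}\ell_{\lambda_i}(v+iy)\ge2\pi^{-2}\log(1+\kappa_i/\sqrt2)$. Since $\operatorname{Im}\psi(v+iy)=\int_0^y\operatorname{Re}\rho(v+i\eta)\,d\eta$, part (a) follows.

For (b), assume by symmetry that $v\ge0$. From $\int_v^\infty\operatorname{sech}t\,dt\le\frac\pi2\operatorname{sech}v$ we get
$$0<\operatorname{Re}\big(N-\psi(v+iy)\big)=\int_v^\infty\operatorname{Re}\rho(t+iy)\,dt\le\frac{\sqrt2}{\pi}\,\kappa(v).$$
If $\kappa\le1/2$, this is less than $1/4$, so $\operatorname{Re}q>0$ and $|1+q|\ge1$. If $\kappa>1/2$, use $|1+q|\ge1-|q|$ and $|q|\le(1+\kappa/\sqrt2)^{-4y/\pi}$. These two cases give (b).

Part (c) follows from (a), because $1+\kappa_i/\sqrt2\ge ce^{(\lambda_i-|v|)_+}$ and $\sum_i\lambda_i\le2\lambda_1$.

By (a) and reflection, the zeros of $1+q$ in the strip are exactly the $v_j$. The residue of $\Phi/(1+q)$ at $v_j$ is $-\Phi(v_j)/(2\pi i\rho(v_j))$, and $q\to1$ at both ends of the strip. Integrate $\Phi/(1+q)$ around the strip. Using $1/(1+q)=1-q/(1+q)$ on the upper side and $q(\bar\zeta)=1/\overline{q(\zeta)}$ on the lower side gives (d). ∎

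Multiplying $f$ by a positive constant only rescales time, and (3) and (5) respect this scaling. We may therefore normalize $B$. Put $b(x)=B(e^{-x})$.

**Lemma 2.** *In both classes $b$ is increasing and concave, with $b(0)=0$. Normalize $b(1)=1$. Then*
$$\min(1,x)\le b(x)\le\max(1,x),\qquad c\le T\le C.\tag{6}$$
*The function $F$ is holomorphic for $|\operatorname{Im}v|<\pi/4$. For real $v,t$ and $|y|<\pi/4$,*
$$s'(v)\le C\min\big(e^{-2|v|},1-s(v)\big),\qquad F(v)\le Ce^{-|v|},\tag{7}$$
$$F(t)\le e^{3|t-v|}F(v),\qquad|F(v+iy)|\le\frac{3F(v)}{\cos2y}.\tag{8}$$

*Proof.* The harmonic function $\operatorname{Re}V(Ae^{-x+i\theta})$ has a maximum in $\theta$ at $\theta=0$. Its second derivative in $x$ is therefore nonnegative there, so $b$ is concave. This gives (6). In both classes we also have $\operatorname{Re}B(s)\ge B(|s|)>0$ on the relevant disc or half-disc, so $h$ is holomorphic there.

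*Class P.* Here $s'=1-s^2\le\min(4e^{-2|v|},2(1-s))$. The function $B$ is concave and increasing in the variable $1-s^2$, and vanishes at $1-s^2=0$. Thus $|(\log B(s(v)))'|\le|(\log s')'|\le2$, and so $|(\log F)'|\le3$.

Next,
$$1-|\tanh(v+iy)|^2=\frac{\cos2y}{|\cosh(v+iy)|^2}\ge\cos2y\,\operatorname{sech}^2v .$$
Concavity gives $|B(s(v+iy))|\ge\cos2y\,B(s(v))$. Since $|s'(v+iy)|\le2s'(v)$, we obtain (8).

*Class R.* Write $s=e^{-x}$, where $\sinh x=E=e^{-2v}$. Then $x'=-2\tanh x$ and $s'=2s\tanh x$. Hence
$$s'\le2sx\le2(1-s),\qquad s'\le2\min(s,x)\le2e^{-2|v|}.$$
Also $|(\log s')'|\le2$, and $0\le b'/b\le1/x$ by concavity. So again $|(\log F)'|\le3$.

At $\zeta=v+iy$, the point $x(\zeta)$ lies in the half-strip $\operatorname{Re}x>0$, $|\operatorname{Im}x|<\pi/2$. Thus $s(\zeta)$ lies in the half-disc. Moreover,
$$\sinh\operatorname{Re}x(\zeta)\ge\operatorname{Re}E=\cos2y\,\sinh x(v).$$
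It follows that $\operatorname{Re}x(\zeta)\ge x(v)\cos2y$, and hence $|B(s(\zeta))|\ge\cos2y\,B(s(v))$. Finally,
$$s'=\frac{2sE}{\sqrt{1+E^2}},\qquad|1+E^2|\ge(1+|E|^2)\cos2y,\qquad|s(\zeta)|\le\min(1,|E|^{-1})\le3s(v).$$
These estimates give (8).

In both classes, for $s>0$, we have $x=\log(1/s)\ge1-s\ge s'/2$. So (6) gives $F\le s'+\sqrt{2s'}$, which completes (7). ∎

### 2.3 Proof of Theorem 1

*Class P.* Normalize $B(0)=1$. Then $B(s)=1-w(s^2)$, where $w$ has nonnegative coefficients, $w(0)=0$ and $w(1)=1$. In particular $\tau(0)\ge1$. It suffices to bound the absolute error of the sum in (3) as an approximation of $\tau(0)$.

Replace $h(s)$ by $h_r(s)=h(rs)$ with $r<1$. We shall bound the error independently of $r$, and can then let $r\to1$.

Put $K=\cosh\lambda$. The line $\operatorname{Im}\zeta=\pi/4$ is mapped by $\tanh$ onto the arc $s=e^{i\theta}$, $0<\theta<\pi$, with $\sin\theta=1/\cosh2v$. On this line $\kappa\ge K\sqrt{\sin\theta}$. By evenness and Lemma 1(b),(d), the error is at most
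$$\int_0^\pi|h_r(e^{i\theta})|\,\min\big(2\sqrt2,\ 2g_0(\theta)/K\big)\,d\theta,\qquad g_0(\theta)=(2\sin\theta)^{-1/2}=|1-e^{2i\theta}|^{-1/2}.\tag{9}$$

We use Littlewood's subordination theorem [16, Ch. 1]. It states that composition with a holomorphic self-map of the unit disc fixing $0$ does not increase the circular means of a subharmonic function. Apply it to the map $w$ and the function $(|1-z|^{-1/2}-a)_+$, where $a>0$. The means of this function increase to its boundary mean, so
$$\int_0^\pi(|h_r|-a)_+\,d\theta\le\int_0^\pi(g_0-a)_+\,d\theta .$$
For the set $I=\{g_0>a\}$ it follows that
$$\int_I|h_r|\le\int_0^\pi(g_0-a)_++a|I|=\int_Ig_0 .$$
The weight in (9) is a positive superposition of indicators of such sets. We may therefore replace $|h_r|$ by $g_0$ in (9).

Define $\theta_0\in(0,\pi/2)$ by $\sin\theta_0=1/(4K^2)$. The error is at most
$$2\int_0^{\theta_0}\frac{2\,d\theta}{\sqrt{\sin\theta}}+2\int_{\theta_0}^{\pi/2}\frac{d\theta}{K\sin\theta}\le\frac1K\Big(\frac4{\cos\theta_0}+2\log(8K^2)\Big)\le\frac{4\lambda+6}{K}.$$
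The last step uses $\lambda>2.7$.

*Class R.* Normalize as in Lemma 2. We may assume $\lambda\ge4$, since the sum is bounded for the remaining $N$. Apply Lemma 1(d) with $d=\frac\pi4(1-1/\lambda)$, so that $\cos2d\ge1/\lambda$. By Lemma 1(b),(c) and (7)–(8), the error is at most
$$C\lambda\int_{\mathbb R}e^{-|v|-(\lambda-|v|)_+}\,dv\le C\lambda^2e^{-\lambda}.$$
Since $T\ge c$ and $\lambda=\pi\sqrt N-O(1)$, the result follows. ∎

### 2.4 Proof of Theorem 2

We write $X\lesssim Y$ for $X\le CN^CY$. We may assume that $N$ is large, since the error never exceeds $A$. Normalize as in Lemma 2, and put
$$\delta=e^{-L},\qquad d=\tfrac\pi4(1-1/L),\qquad d'=\tfrac\pi4(1-2/L),$$
$$m(v)=\tfrac12\big[(L-|v|)_++(L-3|v|)_+\big].$$

*Step 1: the interpolation error.* Since $S=\frac12e^{-i\pi\psi}(1+q)$, Lemma 1(b),(c) gives
$$|e^{i\pi\psi(v+iy)}|+|S(v+iy)|^{-1}\le Ce^{-m(v)}\qquad(d'\le y\le d).\tag{10}$$
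By the residue theorem, $F-F_N=SR$, where
$$R(\zeta)=\frac1{2\pi i}\oint\frac{F(\eta)\,G(\eta-\zeta)}{S(\eta)}\,d\eta$$
and the contour is the boundary of the strip $|\operatorname{Im}\eta|<d$. The function $R$ is holomorphic in this strip and real on $\mathbb R$.

Both $\cos2d$ and $d-d'$ are at least $c/L$, and $m$ is 2-Lipschitz. Therefore (8) and (10) give, for $|y|\le d'$,
$$|R(v+iy)|\lesssim\int_{\mathbb R}F(t)e^{-m(t)}e^{-(t-v)^2}dt\lesssim F(v)e^{-m(v)} .\tag{11}$$

*Step 2: the error in time.* We have
$$\tau(s(v))-t_N(v)=\operatorname{Re}\int_v^\infty e^{i\pi\psi}R\,d\zeta .$$
Move the path up from $v$ to $v+id'$, and then horizontally to infinity. On the vertical part $|e^{i\pi\psi}|\le1$. On the horizontal part, (10) supplies a second factor $e^{-m}$. Hence
$$|\tau(s(v))-t_N(v)|\lesssim F(v)e^{-m(v)}+\int_{\mathbb R}Fe^{-2m}\,dt .$$
Now $2m(t)\ge(L-|t|)_+$, so the integral is $\lesssim\delta$ by (7). Also $m(v)\ge\max(0,L-2|v|)$, so $s'e^{-m}\le C\min(\delta,1-s)$.

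Writing $s=s(v)$, we conclude that
$$t_N(v)=\tau(s)+e_1+e_2,\qquad|e_1|\le Mh(s)\min(\delta,1-s),\qquad|e_2|\le M\delta,\tag{12}$$
where $1\le M\lesssim1$.

*Step 3: the error in position.* The function $U=u/A$ has speed $|U'|=\sqrt{B(|U|)}$.

Suppose that $U$ sweeps an interval of length $\xi$ in time $e$. At least half of this interval lies in $|U|\ge\xi/4$. There, by (6), the speed is at most $\sqrt{1+\log(4/\xi)}$. So either $\xi\le\delta$ or $\xi\le2e\sqrt{L+3}$.

Thus a time shift $\lesssim\delta$ changes $U$ by an amount $\lesssim\delta$. This handles $e_2$. It also handles $e_1$ when $s\le1/2$, because then $h(s)<2$.

Now let $s>1/2$ and $x=\log(1/s)$, so that $x\ge1-s$. Let $\xi$ be the largest value of $|U-s|$ during the shift from $\tau(s)$ to $\tau(s)+e_1$. As long as $\xi\le1/4$, we have $\log(1/U)\le x+4\xi$. By concavity of $b$, the speed is then at most $h(s)^{-1}\sqrt{1+4\xi/x}$. Therefore
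$$\xi\le M\min(\delta,x)\big(1+2\sqrt{\xi/x}\big)\le M\delta+2M\sqrt{\delta\xi},$$
which implies $\xi\le6M^2\delta$. For large $N$ this is less than $1/4$, so by continuity it holds throughout the shift.

We have proved that $|U(t_N(v))-s(v)|\lesssim\delta$ for all $v$. Letting $s\to0$ gives $|U(t_*)|\lesssim\delta$, and (12) shows that $t_*>0$. Since $U$ is monotone on $[0,T/4]$, any times in $[t_*,T/4]$ are covered as well. Finally, $L=\frac\pi2\sqrt{3N}-O(1)$. ∎

### 2.5 Proof of Theorem 3

The upper bounds are Theorems 1 and 2 with $N=n-1$. For the lower bounds we construct pairs of polynomial forces that a given rule cannot distinguish. Here $\lesssim$ allows a factor $Cn^C$.

Take $A=1$ and $V(u)=\frac12w(u^2)$, and put
$$Y=1+2\pi\sqrt n,\qquad\delta=e^{-Y}.$$

*Step 1: the reference force.* Let
$$w_0(z)=\sum_{k=1}^Dk^{-2}z^k\Big/\sum_{k=1}^Dk^{-2},$$
where the large degree $D$ will depend only on $n$. Since $1-z^k\le\min(1,k(1-z))$,
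$$1-w_0(z)\lesssim1-z\qquad(0\le z\le1-\delta).\tag{13}$$
Run the rule on $w_0$. Let $z_1,\dots,z_n$ be the squares of the points it samples, repeated according to multiplicity. Adding to $w_0$ a polynomial multiple of $z\prod_j(z-z_j)$ changes none of the answers. It therefore changes neither the questions nor the output.

*Step 2: perturbations within class P.* Put $r_j=\min(z_j,1-\delta)$ and, for $\mu=1,2$,
$$g_\mu(z)=z(1-z)\prod_{j=1}^n\Big(\frac{z-z_j}{1-r_jz}\Big)^\mu .$$
On $|z|=1$ we have $|z-a|^2=(1-a)^2+a|1-z|^2$ for $0\le a\le1$. So each fraction has modulus at most $(1-\delta)^{-1/2}$, and every product of at most $2n$ fractions is bounded by $C$.

Let $\varrho=\max(\delta,|1-z|/2)$. On the circle, $|1-r_jz|\ge\varrho$ and $1-r_jz_j\le2|1-r_jz|$. Hence the first two derivatives of each fraction are bounded by $2/\varrho$ and $4/\varrho^2$.

It follows that $|g_\mu''|\le Cn^2/\varrho$ on the circle, and the integral of this bound is at most $Cn^2Y$. Thus the $k$-th Taylor coefficient of $g_\mu$ is at most $Cn^2Yk^{-2}$ in modulus.

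To obtain a polynomial, replace $\prod_j(1-r_jz)^{-\mu}$ by its Taylor polynomial of degree $D-2n-2$. As $D\to\infty$, these polynomials converge on $|z|\le1+\delta/2$, uniformly in $z$ and in the $r_j$. We can therefore fix $D=D(n)$ so that the resulting polynomial $g$ has two properties:

* it obeys the same coefficient bound, with a larger $C$;
* on $[0,1]$ it has the sign of $g_\mu$, and $|g|\ge|g_\mu|/2$.

With $\gamma=c/(n^2Y)$, the polynomials $w_\pm=w_0\pm\gamma g$ have nonnegative coefficients, and $w_\pm(0)=0$, $w_\pm(1)=1$. They define two forces of class P for which the rule returns the same output. Moreover,
$$1\le h_\pm(s)\le(1-s^2)^{-1/2}.\tag{14}$$

*Step 3: separation of the two motions.* Put $\Delta=\tau_+-\tau_-$. The function $-d\Delta/ds=h_+-h_-$ has the sign of $g(s^2)$. The binomial series gives
$$|h_+-h_-|\ge\gamma\,|g|\,(1-w_0)^{-3/2}.$$

Write $z=s^2=\tanh(y/2)$ and $r_j=\tanh(y_j/2)$, and define
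$$p(y)=\prod_j\frac{|z-r_j|}{1-r_jz}=\prod_j\Big|\tanh\frac{y-y_j}2\Big| .$$
For $1\le y\le Y$, the quantities $1-z$, $1-s$ and $ds/dy$ are all comparable to $e^{-y}$. Also $z\le1-\delta$ there, so $|z-z_j|\ge|z-r_j|$. With (13) this gives
$$e^{-y/2}p(y)^\mu\lesssim\Big|\frac{d\Delta}{dy}\Big|\qquad(1\le y\le Y).\tag{15}$$
Since $\int_{\mathbb R}\log|\coth(y/2)|\,dy=\pi^2/2$, we also have
$$p\le1,\qquad\int_1^Y\log\frac1p\,dy\le\frac{n\pi^2}2 .\tag{16}$$

*Step 4: the frequency.* Take $\mu=2$. Then $\Delta$ is monotone and vanishes at $s=1$, so (15) gives
$$\int_1^Ye^{-y/2}p^2\,dy\lesssim\Delta|_{s=0}.\tag{17}$$
By Jensen's inequality and (16), the left side is at least
$$(Y-1)\exp\Big(-\frac{Y+1}4-\frac{n\pi^2}{Y-1}\Big)\ge e^{-\pi\sqrt n}.$$
By (14), both quarter periods lie in $[1,\pi/2]$. The common output therefore has relative error at least $\Delta|_{s=0}/\pi$ for one of the two forces. Thus $e^{-\pi\sqrt n}\lesssim E_n$.

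*Step 5: the solution.* Suppose the rule has worst error $\varepsilon$. For either value of $\mu$, we then have $|u_+-u_-|\le2\varepsilon$ up to the smaller quarter period.

Fix $s$. At the earlier of the times $\tau_\pm(s)$, one solution equals $s$ and the other equals some $\sigma\in[0,1]$ with $|\sigma-s|\le2\varepsilon$. By (14),
$$|\Delta(s)|\le2\big|\sqrt{1-s}-\sqrt{1-\sigma}\big|\le\frac{4\varepsilon}{\sqrt{1-s}} .\tag{18}$$

For $\mu=2$, (17) and (18) give $\int_1^Ye^{-y/2}p^2\,dy\lesssim\varepsilon$.

For $\mu=1$, cut $[1,Y]$ at the integers and at the zeros of $g$. There are at most $n+Y$ pieces, and $\Delta$ is monotone on each. By (18), $|\Delta|\le C\varepsilon e^{y/2}$, so each piece contributes at most $C\varepsilon$ to $\int e^{-y/2}|d\Delta/dy|\,dy$. Hence (15) gives $\int_1^Ye^{-y}p\,dy\lesssim\varepsilon$.

The function $p$ is the same in both cases. Define $\Lambda$ by $e^{-\Lambda}=Cn^C\varepsilon$, so that both integrals are at most $e^{-\Lambda}$. Put
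$$H=\tfrac\pi2\sqrt{3n},\qquad I_1=[1,\,1+2H/3],\qquad I_2=[1+2H/3,\,1+2H].$$
These intervals lie in $[1,Y]$ and have length at least $1$. Apply Jensen's inequality to $e^{-y}p$ on $I_1$ and to $e^{-y/2}p^2$ on $I_2$:
$$\int_{I_1}\log\frac1p\ge\frac{2H}3\Big(\Lambda-1-\frac H3\Big),\qquad\int_{I_2}\log\frac1p\ge\frac{2H}3\Big(\Lambda-\frac12-\frac{2H}3\Big).$$
By (16), the sum of these integrals is at most $n\pi^2/2=2H^2/3$. Therefore $\Lambda\le H+3/4$, and so $e^{-H}\lesssim\varepsilon$. ∎

## 3 Examples

The first four oscillators are those of [1]. The numbers below are values of proved bounds, not results of simulations.

**Example 1.** The cubic-quintic force $f=u+u^3+u^5$ belongs to class P. Formula (4) applies with
$$\omega_j^2=1+\tfrac12(A^2+u_j^2)+\tfrac13(A^4+A^2u_j^2+u_j^4).$$
Table 2 gives error bounds valid for every $A>0$. With $N=16$ the guaranteed error is already below the $0.25\%$ found in [1].

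| $N$ | Upper bound for (4) on class P | Lower bound for the worst error of the Gauss–Chebyshev rule (Example 5) |
|---|---|---|
| 16 | $4.4\times10^{-4}$ | $4.0\times10^{-4}$ |
| 36 | $1.2\times10^{-6}$ | $7.9\times10^{-5}$ |
| 100 | $7\times10^{-12}$ | $1.0\times10^{-5}$ |

*Table 2. Bounds for the relative error of the period.*

**Example 2.** For $f=u+u^5$ we have
$$\omega_j^2=1+\tfrac13(A^4+A^2u_j^2+u_j^4).$$
The points $u_j/A$, the weights and the bounds of Table 2 are the same as in Example 1. Formula (5) gives the periodic solution.

**Example 3.** For the singular force $f=1/u$, the potential $V=\log u$ satisfies $\operatorname{Re}V(u)=V(|u|)$. So $f$ belongs to class R, and (3) and (5) apply with
$$h(s)=\frac{A}{\sqrt{2\log(1/s)}} .$$
Theorem 2 holds up to the passage through $u=0$, where the velocity is infinite.

**Example 4.** For $f=u+u/\sqrt{1+u^2}$, the potential $V=u^2/2+\sqrt{1+u^2}$ is holomorphic for $\operatorname{Re}u>0$. Since $|1+u^2|\le1+|u|^2$, the force belongs to class R for every $A$. Here
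$$B(s)=(1-s^2)\Big(1+\frac2{\sqrt{1+A^2}+\sqrt{1+A^2s^2}}\Big).$$
The errors of (3) and (5) tend to zero root-exponentially and uniformly in $A$. This includes $A=10$, where the error in [1] is $5.3\%$.

**Example 5.** Let $f=u^{2k-1}$ and $A=1$, and let $k\to\infty$. Then $B=(1-s^{2k})/k$, and dominated convergence gives $\omega\sim\pi/(2\sqrt k)$.

For fixed $\theta<1$, both $f'(\theta)$ and $f(\theta)/\theta$ are exponentially small in $k$. The formulas of [1, 2, 3] with fixed location points therefore have relative frequency errors tending to $100\%$.

The classical Gauss–Chebyshev rule takes $1/\omega\approx N^{-1}\sum_j1/\omega_j$ at the points $u_j=\cos\frac{(2j-1)\pi}{4N}$. Its relative error in the period tends to
$$\frac{\pi/(4N)}{\sin(\pi/(4N))}-1\ge\frac{\pi^2}{96N^2}.$$
Its worst error on class P thus decays no faster than $N^{-2}$, while the bound of Theorem 1 holds for every $k$.

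## 4 Conclusions

The location points of an amplitude-frequency relationship can be chosen once for all amplitudes and all forces in a large class. For odd polynomial forces with nonnegative coefficients, the best error attainable from $n$ samples is $e^{-\pi\sqrt n}$ for the frequency and $e^{-\frac\pi2\sqrt{3n}}$ for the periodic solution, up to powers of $n$. Formulas (4) and (5) attain these rates.

This optimality concerns exact samples and the worst case over all degrees. For one fixed polynomial, a geometrically convergent scheme is eventually more accurate. The exact powers of $n$ remain open. For class R, which contains P, our results determine the root-exponential order, but they fix the constant in the exponent only within a factor $\sqrt2$.
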